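# Short proofs of the Neeb–Salmasian theorems on differentiable vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neeb and Salmasian proved that, on a Lie group with the Trotter property, continuous derivatives along one-parameter subgroups depend linearly on the direction. We give a short proof by reducing the theorem to a one-sided inequality, which follows from the real mean value theorem. We also show that pointwise convergence in the Trotter formula suffices. We then give self-contained proofs of their applications: the description of $C^k$-vectors and the stability theorem for Lie supergroups.

## 1. The theorem and earlier work

All spaces are Hausdorff. Lie groups are modelled on locally convex spaces and have a smooth exponential function. A Lie group $G$ with Lie algebra $\mathfrak g$ has the *Trotter property* if, for all $x,y\in\mathfrak g$,
$$\big(\exp(tx/n)\exp(ty/n)\big)^n\longrightarrow\exp(t(x+y))$$
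uniformly for $t$ in compact sets. For a map $\phi$ from $G$ to a locally convex space $V$, write
$$D_x\phi(g)=\frac{d}{dt}\Big|_{t=0}\phi(g\exp tx).$$

A representation $\pi$ on $V$ is *continuous* if the action $G\times V\to V$ is continuous. Let $A_x$ be the generator of $t\mapsto\pi(\exp tx)$, with its natural domain. Let $\mathcal D^k$ be the common domain of all products $A_{x_1}\cdots A_{x_k}$, and put $\mathcal D^\infty=\bigcap_k\mathcal D^k$.

The key result of [NS] is the following. We use the numbering of the arXiv version.

**Theorem 1** ([NS, Theorems 2.7 and 4.6]). *Let $G$ have the Trotter property and let $V$ be locally convex. Suppose that $\phi:G\to V$ is continuous and that $D_x\phi$ exists and is continuous for each $x\in\mathfrak g$. Then $x\mapsto D_x\phi$ is linear.*

*In particular, for every continuous representation on $V$ and every $v\in\mathcal D^1$, the map $x\mapsto A_xv$ is linear.*

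### Earlier proofs

Neeb [N1, Theorem 8.2] proved the second assertion for Banach–Lie groups acting on Banach spaces, using results of Neklyudov. I. and D. Beltiţă [BB] proved the first for locally left uniformly continuous functions and derivatives. Their method, which they credit to Nelson and to Boseck–Czichowski, is to telescope along the Trotter product. Neeb and Salmasian removed the uniform continuity assumption by a compactness argument. Theirs is the simplest earlier proof of the full theorem that I know.

Later, Neeb, Salmasian and Zellner [NSZ, §1] gave a very short duality proof of the second assertion, without the Trotter property. It assumes that the functionals whose matrix coefficients are all $C^1$ separate the points of $V$, so it does not give Theorem 1.

### What is new

1. **A simpler proof of Theorem 1 (§2).** We keep the telescoping sum but prove only subadditivity, for real functions. The derivatives can then be replaced by constant upper bounds, and no error terms arise. This eliminates all three preparatory lemmas of [NS]: compactness of the union of the Trotter curves (2.2), uniform continuity along compact sets (2.3), and Taylor expansion with jointly continuous remainder (2.5). It also eliminates the two error sums in their Lemma 2.6.

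2. **A weaker hypothesis (§3).** Pointwise convergence in the Trotter formula suffices, in any topological group.

3. **A simpler proof of the stability theorem (§5).** We extend the whole superalgebra representation to an algebraic dual, where its relations hold automatically. This replaces the essential self-adjointness of the odd operators and the operator-by-operator verifications in [NS, 6.6–6.9]. We also avoid the Jorgensen–Moore lemma [NS, 6.12] and the analyticity criterion [N2, Theorem 5.2].

Section 4 proves the results on $C^k$-vectors by streamlining arguments from [N1], [NS] and [NSZ]. No result of those papers is assumed anywhere below.

## 2. Proof of Theorem 1

Compose $\phi$ with left translations and with continuous real linear functionals, which separate points. It then suffices to take $V=\mathbb R$ and show that $\ell(x)=D_x\phi(1)$ is linear. Clearly $\ell(rx)=r\ell(x)$ for all real $r$. So it is enough to prove
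$$\ell(x+y)\le\ell(x)+\ell(y),\tag{1}$$
because replacing $x,y$ by $-x,-y$ gives the reverse inequality.

Let $X,Y,Z$ be the one-parameter groups of $x,y,x+y$, and put $P_n(t)=(X(t/n)Y(t/n))^n$. Take $a>\ell(x)$ and $b>\ell(y)$. Choose an identity neighbourhood $W$ such that $D_x\phi<a$ and $D_y\phi<b$ on $W^3$. There is $\delta>0$ with
$$X(r),\ Y(r),\ P_k(r)\in W\qquad(0\le r\le\delta,\ k\ge1).\tag{2}$$
Indeed, if $U$ is an identity neighbourhood with $U^2\subseteq W$, then $P_k(r)\in Z(r)U$ on $[0,1]$ for all $k$ beyond some $N$. Choose $\delta\le1$ so that $X,Y,Z,P_1,\dots,P_N$ map $[0,\delta]$ into $U$.

Fix $0<t\le\delta$ and $n\ge1$. Put $s=t/n$ and $g_k=(X(s)Y(s))^k$. Then $g_0=1$, and $g_k=P_k(ks)\in W$ for $1\le k\le n$. For $k<n$, the two arcs
$$g_kX(r),\qquad g_kX(s)Y(r)\qquad(0\le r\le s)$$
lead from $g_k$ to $g_{k+1}$ inside $W^3$. By the mean value theorem, $\phi$ increases by at most $sa$ along the first and at most $sb$ along the second. Summing over $k$ gives
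$$\phi(P_n(t))-\phi(1)\le t(a+b).$$
Let $n\to\infty$, divide by $t$, and let $t\downarrow0$. We get $\ell(x+y)\le a+b$, which proves (1).

For the second assertion take $\phi(g)=\pi(g)v$, for which $D_x\phi(g)=\pi(g)A_xv$ is continuous. ∎

## 3. Pointwise convergence suffices

The next statement strengthens [NS, Lemma 2.6]. It is not needed elsewhere in this paper. Write $D_X$ for the derivative along a continuous one-parameter subgroup $X$.

**Proposition 2.** *Let $X,Y,Z$ be continuous one-parameter subgroups of a topological group $G$. Suppose that $P_n(t)=(X(t/n)Y(t/n))^n\to Z(t)$ for each $t\in\mathbb R$. If $\phi:G\to V$ is continuous and $D_X\phi,D_Y\phi$ exist and are continuous, then $D_Z\phi$ exists and equals $D_X\phi+D_Y\phi$.*

*Proof.* We first recover (2), for any identity neighbourhood $W$, by a category argument in the style of Croft and Kingman. Choose a closed identity neighbourhood $C$ with $C^{-1}C\subseteq W$, and $T>0$ with $Z([0,T])\subseteq\operatorname{int}C$. The closed sets
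$$\{t\in[0,T]:P_n(t)\in C\text{ for all }n\ge N\},\qquad N\ge1,$$
cover $[0,T]$. By Baire's theorem, one of them contains an interval $[\alpha,\beta]$ with $0<\alpha<\beta$. For this $N$, put $\delta=\min\{\alpha/N,(\beta-\alpha)/2\}$.

Given $0<r\le\delta$ and $k\ge1$, let $s=r/k$ and $m=\lceil\alpha/s\rceil$. Then $m\ge N$, and both $ms$ and $(m+k)s$ lie in $[\alpha,\beta]$. Hence
$$P_k(r)=P_m(ms)^{-1}P_{m+k}((m+k)s)\in W.$$
Shrinking $\delta$ to accommodate $X$ and $Y$ gives (2).

By translation it suffices to work at $1$. Put $a=D_X\phi(1)$ and $b=D_Y\phi(1)$. Given a continuous seminorm $p$ and $\varepsilon>0$, choose $W$ so that $p(D_X\phi-a)$ and $p(D_Y\phi-b)$ are at most $\varepsilon$ on $W^3$. Apply the mean value inequality to the $2n$ arcs of §2, sum, and let $n\to\infty$. This gives
$$p\big(\phi(Z(t))-\phi(1)-t(a+b)\big)\le2\varepsilon t\qquad(0<t\le\delta).$$
So the right derivative is $a+b$. Reversing time in $X,Y,Z$ gives the left derivative. ∎

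## 4. Differentiable vectors

A map is $C^k$ if its iterated directional derivatives of orders $0,\dots,k$ exist and are jointly continuous. Let $V^k$ be the space of vectors whose orbit map is $C^k$.

**Theorem 3.** *Let $\pi$ be a continuous representation of a Fréchet–Lie group $G$ on a locally convex space $V$. Assume either that*

*(i) $G$ is locally exponential, or that*

*(ii) $\pi$ is a unitary representation on a Hilbert space and $V^1$ is dense.*

*Then $\mathcal D^k=V^k$ for $1\le k\le\infty$.*

Case (i) is [NS, Theorem 4.10] without metrizability of $V$. Case (ii) is [NS, Theorem 5.3] without the Trotter property, an improvement due to [NSZ].

*Proof.* Differentiating orbit maps gives $V^k\subseteq\mathcal D^k$. For the converse we may take $k$ finite. Fix $v\in\mathcal D^k$ and put $\omega_j(x_1,\dots,x_j)=A_{x_1}\cdots A_{x_j}v$ for $0\le j\le k$.

*The maps $\omega_j$ are multilinear.* In case (i), a smooth curve $c$ with $c(0)=1$ can be written near $0$ as
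$$c(t)=\exp(t\beta(t)),\qquad\beta\text{ continuous},\quad\beta(0)=c'(0).\tag{3}$$
Thus $c(t/n)^n=\exp(t\beta(t/n))\to\exp(tc'(0))$ uniformly on compact sets, and Theorem 1 applies. In case (ii), for $u\in\mathcal D^1$ and $w$ in the dense space $V^1$, the expression $\langle A_xu,w\rangle=-\langle u,A_xw\rangle$ is linear in $x$.

*The maps $\omega_j$ are continuous.* By induction, $\omega_j$ is the pointwise limit of the continuous maps
$$f_n(x_1,\dots,x_j)=n\big(\pi(\exp(x_1/n))-1\big)\omega_{j-1}(x_2,\dots,x_j).$$
For a continuous seminorm $p$, the closed sets $\{\sup_n p\circ f_n\le m\}$, $m\in\mathbb N$, cover $\mathfrak g^j$. By Baire's theorem, $p\circ\omega_j\le m$ on some box $\prod_i(a_i+U)$, where $U$ is a $0$-neighbourhood. Writing $x_i=(a_i+x_i)-a_i$ gives $p\circ\omega_j\le2^jm$ on $U^j$. This proves continuity.

*Derivatives along curves.* Let $u\in\mathcal D^1$ be such that $x\mapsto A_xu$ is continuous, and let $c$ be a smooth curve with $c(0)=1$. In case (i), (3) and the fundamental theorem of calculus give
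$$\frac{\pi(c(t))u-u}{t}=\int_0^1\pi\big(\exp(st\beta(t))\big)A_{\beta(t)}u\,ds.$$
In case (ii), with $\xi=c^{-1}c'$, we have instead
$$\frac{\pi(c(t))u-u}{t}=\int_0^1\pi(c(st))A_{\xi(st)}u\,ds.$$
To check this, pair with $w\in V^1$. The function $\langle\pi(g)u,w\rangle=\langle u,\pi(g^{-1})w\rangle$ is $C^1$. Its differential in the direction $g\cdot x$, computed along $g\exp(rx)$, is $\langle\pi(g)A_xu,w\rangle$. Now integrate along $c$.

Both integrands are continuous in $(s,t)$. So in both cases $\frac{d}{dt}\big|_{0}\pi(c(t))u=A_{c'(0)}u$.

*Conclusion.* The maps $F_j(g,x_1,\dots,x_j)=\pi(g)\omega_j(x_1,\dots,x_j)$ are continuous for $j\le k$. For $j<k$, the previous step shows that the partial derivative of $F_j$ in the direction $g\cdot x$ is $F_{j+1}(g,x,x_1,\dots,x_j)$. Its other partial derivatives are values of $F_j$, by multilinearity. Induction on $r$ now shows that $F_j$ is $C^r$ whenever $j+r\le k$. In particular, the orbit map $F_0$ is $C^k$. ∎

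## 5. The stability theorem

A *Lie supergroup* $(G,\mathfrak g)$ consists of a real locally convex Lie superalgebra $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$, a Lie group $G$ with Lie algebra $\mathfrak g_0$, and a smooth action $\operatorname{Ad}$ of $G$ on $\mathfrak g$ by even automorphisms whose derivative is the bracket. It is *analytic* if $G$ and this action are analytic. As in [NS], real analytic maps are those that locally have holomorphic extensions to the complexifications.

Fix a unitary representation $\pi$ of $G$ by even operators on a graded Hilbert space $H$, with $H^\infty$ dense. Let $H^\omega$ be the space of vectors with analytic orbit map. Inner products are linear in the first variable.

Consider a dense graded subspace $B\subseteq\mathcal D^1$ and a superalgebra representation $\rho:\mathfrak g\to\operatorname{End}(B)$ such that:

- **(P1)** $\rho(x)=A_x|_B$ for even $x$.
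- **(P2)** $e^{-\pi i/4}\rho(y)$ is symmetric for odd $y$.
- **(P3)** Each component of $G$ contains an element $g$ with $\pi(g)^{-1}B\subseteq B$ and $\pi(g)\rho(y)\pi(g)^{-1}=\rho(\operatorname{Ad}(g)y)$ on $B$ for all odd $y$.

These data form a *pre-representation* if $\rho(x)$ is essentially skew-adjoint for each even $x$. They form a *smooth* or *analytic unitary representation* if $B=H^\infty$ or $B=H^\omega$, respectively.

**Theorem 4.** *Let $G$ be Fréchet and let $(B,\rho)$ be a pre-representation.*

*(a) We have $B\subseteq H^\infty$, and $\rho$ extends uniquely to a smooth unitary representation.*

*(b) If $(G,\mathfrak g)$ is analytic and $H^\omega$ is dense, this extension preserves $H^\omega$. Its restriction is the unique analytic unitary representation $\sigma$ with $\overline{\sigma(x)}|_B=\rho(x)$ for all homogeneous $x$.*

This is [NS, Theorem 6.14]. As in [NS, 6.6–6.7], closures are formed for homogeneous elements, and other elements are treated by linearity. The Trotter hypothesis of [NS] is not needed, as one can also see by combining [NS] with [NSZ].

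The proof uses the idea of Powers' adjoint representation [P], together with the elementary estimate (5) from [MNS] and [NS].

*Proof.* **Step 1: extend to the dual.** Put $x^\dagger=-x$ for even $x$ and $y^\dagger=-iy$ for odd $y$. Extend $\dagger$ to a conjugate-linear involution of $\mathfrak g_{\mathbb C}$. Then $\rho(x^\dagger)$ is the formal adjoint of $\rho(x)$ on $B$.

Let $B^\times$ be the graded space of all conjugate-linear functionals on $B$, and embed $H$ in it by $v\mapsto\langle v,\cdot\rangle$. Define
$$(x\lambda)(b)=\lambda(\rho(x^\dagger)b).$$
Taking formal adjoints and taking transposes both reverse products. So this is a representation of $\mathfrak g_{\mathbb C}$ on $B^\times$, and it extends $\rho$.

For even $x$, essential skew-adjointness says that $B$ is a core for $A_x$ and that $\rho(x)^*=-A_x$. Thus, for $v\in H$, we have $xv\in H$ exactly when $v\in\operatorname{dom}A_x$, and then $xv=A_xv$. By Theorem 3(ii),
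$$B\subseteq H^\infty=\mathcal D^\infty=\{v\in H:U(\mathfrak g_0)v\subseteq H\},\tag{4}$$
where $U(\mathfrak g_0)$ is the enveloping algebra.

**Step 2: smooth vectors are invariant.** For odd $y$ and $v\in\mathcal D^1$, we claim that
$$yv\in H,\qquad\|yv\|^2\le\tfrac12\|v\|\,\|[y,y]v\|.\tag{5}$$
For $v\in B$ this is Cauchy–Schwarz, since $y^2=\frac12[y,y]$. In general, choose $b_n\in B$ tending to $v$ in the graph norm of $A_{[y,y]}$. Then $(yb_n)$ is Cauchy, and testing against $B$ identifies its limit as $yv$. This proves (5). The same limit gives the odd case of
$$\langle xv,w\rangle=\langle v,x^\dagger w\rangle\qquad(v,w\in\mathcal D^1),\tag{6}$$
and the even case is skew-adjointness.

The relation $xy=yx+[x,y]$, for $x$ even and $y$ odd, gives $U(\mathfrak g_0)\mathfrak g_1\subseteq\operatorname{span}\,\mathfrak g_1U(\mathfrak g_0)$. Therefore (4) and (5) show that $\mathfrak gH^\infty\subseteq H^\infty$.

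This action on $H^\infty$ satisfies (P1) and (P2). For $g$ as in (P3), $v\in H^\infty$ and $b\in B$,
$$\langle\pi(g)y\pi(g)^{-1}v,b\rangle=\langle v,\pi(g)y^\dagger\pi(g)^{-1}b\rangle=\langle(\operatorname{Ad}(g)y)v,b\rangle.$$
So it satisfies (P3) as well.

**Step 3: uniqueness.** Let $\sigma$ be any representation as in (a) or (b), and let $x$ be homogeneous. On the domain of $\sigma$ we have $\langle\sigma(x)v,w\rangle=\langle v,\sigma(x^\dagger)w\rangle$. Passing to the closure in $w$ gives $\langle\sigma(x)v,b\rangle=\langle v,\rho(x^\dagger)b\rangle$ for $b\in B$. This says that $\sigma(x)v=xv$. We have now proved (a) and the uniqueness in (b).

**Step 4: equivariance.** We show that
$$\pi(g)yv=(\operatorname{Ad}(g)y)\pi(g)v\qquad(g\in G,\ y\in\mathfrak g_1,\ v\in H^\infty).\tag{7}$$

The map $(x,g)\mapsto x\pi(g)v$ is continuous on $\mathfrak g_0\times G$, since it is the differential of the orbit map. It is also continuous on $\mathfrak g_1\times G$: apply (5) to both terms on the right of
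$$y\pi(g)v-y_0\pi(g_0)v=(y-y_0)\pi(g)v+y_0\big(\pi(g)v-\pi(g_0)v\big).$$

Let $c$ be a smooth curve in $G$ and let $w\in H^\infty$. Put $y_t=\operatorname{Ad}(c(t))y$, $v_t=\pi(c(t))v$, $w_t=\pi(c(t))w$ and $f(t)=\langle y_tv_t,w_t\rangle$. By (6),
$$f(s)-f(t)=\langle(y_s-y_t)v_s,w_s\rangle+\langle v_s-v_t,y_t^\dagger w_s\rangle+\langle y_tv_t,w_s-w_t\rangle.$$
Divide by $s-t$ and use the continuity just proved. With $\xi=c'(t)c(t)^{-1}$, we obtain
$$f'(t)=\big\langle([\xi,y_t]+y_t\xi-\xi y_t)v_t,w_t\big\rangle=0.$$
This proves (7) on the identity component. The elements satisfying (7) form a subgroup, and it meets every component by Step 2. So (7) holds on $G$.

**Step 5: analytic vectors are invariant.** We use a standard fact: a bounded $H$-valued map $R$ on an open subset of a complex locally convex space is holomorphic if $\langle R(\cdot),b\rangle$ is holomorphic for a dense set of $b$. Indeed, uniform approximation extends the hypothesis to all $b\in H$. Hence $R$ is holomorphic on complex lines, and Cauchy's formula with the bound gives continuity of $R$ and its differential.

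Let $v\in H^\omega$ and $y\in\mathfrak g_1$. Use an analytic chart to identify a neighbourhood of $1\in G$ with a neighbourhood of $0\in\mathfrak g_0$. The maps
$$F(g)=\pi(g)v,\qquad E(a,g)=a\pi(g)v\quad(a\in\mathfrak g_0),\qquad Y(g)=\operatorname{Ad}(g)y$$
are analytic, $E$ being a partial derivative of $(h,g)\mapsto\pi(hg)v$. Choose a convex open $0$-neighbourhood $\Omega\subseteq(\mathfrak g_0)_{\mathbb C}$ such that they extend holomorphically to $\Omega$, $\Omega\times\Omega$ and $\Omega$, with $\|F\|,\|E\|\le M$ for some $M$.

For real $a\in\Omega$ and $b\in B$, the identity $\langle E(a,z),b\rangle=\langle F(z),a^\dagger b\rangle$ holds for real $z$, hence for all $z\in\Omega$. It says that $aF(z)=E(a,z)\in H$. Since $\Omega\cap\mathfrak g_0$ is absorbing, Step 1 gives $F(z)\in\mathcal D^1$. By (5), $\|uF(z)\|\le M$ for all $u$ in the open $0$-neighbourhood
$$N=\{u\in\mathfrak g_1:[u,u]\in\Omega\}.$$

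Rescale $y$ so that $y\in N$. For $z$ near $0$ we then have $Y(z)\in N+iN$, so $R(z)=Y(z)F(z)$ has norm at most $2M$. For $b\in B\subseteq H^\infty$, the form $(h,u)\mapsto\langle h,u^\dagger b\rangle$ on $H\times(\mathfrak g_1)_{\mathbb C}$ is complex bilinear, and it is continuous by Step 4. Hence
$$\langle R(z),b\rangle=\langle F(z),Y(z)^\dagger b\rangle$$
is holomorphic, and so $R$ is holomorphic near $0$.

By (7), $R(g)=\pi(g)yv$ for real $g$. Thus the orbit map of $yv$ is analytic near $1$, and by translation it is analytic everywhere. The even part preserves $H^\omega$ because derivatives of analytic maps are analytic. The restriction to $H^\omega$ inherits (P1)–(P3).

Finally, a dense subspace of the domain of a unitary group's generator is a core if it is invariant under the group [RS, Theorem VIII.11]. So $H^\omega$ is a core for every $A_x$, which gives the closure condition in (b) for even $x$. For odd $y$, approximate $b\in B$ by $v_n\in H^\omega$ in the graph norm of $A_{[y,y]}$. Then $yv_n\to yb$ by (5). This completes the proof of (b). ∎
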